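\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\mmmm}{\mathfrak{m}}
\newcommand{\pppp}{\mathfrak{p}}
\newcommand{\qqqq}{\mathfrak{q}}
\newcommand{\PPPP}{\mathfrak{P}}
\newcommand{\QQQQ}{\mathfrak{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gor}{Gorenstein}
\newcommand{\agor}{almost Gorenstein}
\newcommand{\cm}{Cohen-Macaulay}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Almost Gorenstein graded domains and\\ projections of Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

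\begin{document}
\sloppy
\maketitle

\begin{abstract}
We study the structure of \agor\ standard graded domains which are regular in
codimension two. If the square of the canonical ideal is divisorial, as it is
for Hibi rings, then such a domain is \agor\ if and only if it has minimal
multiplicity or is a projection of a \gor\ normal domain from finitely many
smooth points. With no assumption on the canonical ideal, every \agor\ one of
socle degree $s\geq4$ is a projection of one with $h_1=h_{s-1}$; this describes
them completely for $s=4,5$. We also prove that a ladder determinantal ring
defined by $t$-minors, $t\geq3$, is \agor\ only if it is \gor.
\\
Keywords: \agor, inner projection, unprojection, ladder determinantal ring
\\
MSC: 13H10, 13A02, 13C40, 14M05
\end{abstract}

\section{Introduction}

\cm\ rings are far more plentiful than \gor\ rings, and several intermediate
classes have been proposed. Almost \gor\ rings were introduced in dimension one
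by Barucci and Fr\"oberg \cite{bf} and by Goto, Matsuoka and Phuong \cite{gmp},
and in all dimensions by Goto, Takahashi and Taniguchi \cite{gtt}.

In higher dimension, most of what is known comes from classifications inside
particular families. Miyazaki \cite{miy1} treated Hibi rings and ladder
determinantal rings defined by 2-minors. Generic and symmetric determinantal
rings were treated in \cite{tan} and \cite{celw}, and edge rings of bipartite
graphs by Hatasa and Matsushita \cite{hm}. For general standard graded domains,
Higashitani's results \cite{hig} on $h$-vectors cover socle degree at most 3.
The lists obtained are short and they resemble each other. Each non-level ring
in \cite{miy1} becomes \gor\ when one or two elements are added to the lattice,
and each non-level ring in \cite{hm} becomes \gor\ when a matching is added to
the graph.

In this paper, we show that these are instances of a general structure theorem.
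Let $R$ be a \cm\ standard graded domain over an algebraically closed field,
$(h_0,\ldots,h_s)$ its $h$-vector and $K$ a canonical fractional ideal. Assume
that $R$ is regular in codimension two. We prove the following.
\begin{enumerate}
\item
Suppose that $K^2$ is divisorial. Then $R$ is \agor\ if and only if $R$ has
minimal multiplicity or is a projection of a positively graded \gor\ normal
domain from finitely many (possibly zero) smooth points.
\item
Suppose that $s\geq4$, with no assumption on $K^2$. Then $R$ is \agor\ if and
only if it is a projection, from finitely many smooth points, of an \agor\
standard graded normal domain satisfying $h_1=h_{s-1}$. If $s=4$, the latter
domain is \gor.
\end{enumerate}
See Definition \ref{def:proj} and Theorems \ref{thm:main} and \ref{thm:deg one}.
The hypothesis of the first statement holds for Hibi rings \cite{miy2}, for
their normal Gr\"obner deformations and for all ladder determinantal rings. It
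also holds for every projection of a \gor\ domain with $s\geq2$, and it cannot
be omitted (Remark \ref{rem:ex}).

We also settle the case of ladder determinantal rings defined by $t$-minors. It
was known for $t=2$ \cite{miy1} and for full matrices \cite{tan}. For $t\geq3$
and any one-sided or two-sided ladder, \agor\ implies \gor. See Theorem
\ref{thm:ladder}. By Endo's theorem \cite{end}, all these results apply equally
to the local \agor\ property at the irrelevant maximal ideal.

Some of the ideas have earlier sources. The use of $K^2/K$ in dimension one goes
back to \cite{gmp}. Rosales and Garc\'{\i}a-S\'anchez \cite{rg} obtained almost
symmetric numerical semigroups by removing generators from irreducible ones.
Adjoining a function with a pole along a divisor is the unprojection of Kustin
and Miller \cite{km} and Papadakis and Reid \cite{pr}; here it is applied to
rings which are not \gor. The formula for $h$-vectors in Theorem
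\ref{thm:deg one} was found for bipartite edge rings in \cite{hm}.

The paper proceeds as follows. Section \ref{sec:prel} fixes notation. In Section
\ref{sec:cri}, we express the \agor\ property through the multiplication of $K$.
Section \ref{sec:proj} relates projections to linear divisors, and Section
\ref{sec:str} proves the two statements above. Ladders are treated in Section
\ref{sec:ladder}.

\section{Preliminaries}
\label{sec:prel}

Throughout, $k$ is an algebraically closed field of any characteristic and $R$
is a \cm\ standard graded $k$-domain of dimension $d\geq1$. We write $\mmmm$ for
its irrelevant maximal ideal, $K_R$ for its graded canonical module and $a$ for
its $a$-invariant. For a graded module $M$, we write $[M]_i$, $[[M]]$, $\mu(M)$
and $e(M)$ for its $i$-th component, Hilbert series, number of generators and
multiplicity. The $h$-vector is given by
$$
[[R]]=\frac{h_0+h_1\lambda+\cdots+h_s\lambda^s}{(1-\lambda)^d},\qquad s=a+d.
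$$
We call $s$ the socle degree. Minimal multiplicity means $s\leq1$.

\begin{definition}[\cite{gtt}]
$R$ is \agor\ if some injection $R\to K_R(-a)$ of degree $0$ has a cokernel $C$
with $C=0$ or $\mu(C)=e(C)$.
\end{definition}

Fix $0\neq\xi\in[K_R]_{-a}$ and set
$$
K=\xi^{-1}K_R,\qquad C=K/R.
$$
Thus $K$ is a graded fractional ideal containing $R$, and $K\cong K_R(-a)$.

\begin{fact}[{\cite[Lemma 3.1]{gtt}, \cite[\S2]{hig}}]
\label{fac:c}
$C$ is zero or \cm\ of dimension $d-1$. Further, $\mu(C)=\mu(K_R)-1$ and
$$
[[K]]=\frac{h_s+h_{s-1}\lambda+\cdots+h_0\lambda^s}{(1-\lambda)^d}.
$$
\end{fact}
Hence $\mu(C)$ and $e(C)$ do not depend on $\xi$.

Suppose that $R$ is normal. By a prime divisor $F$ we mean a homogeneous prime
$\pppp_F$ of height one, and $v_F$ is its valuation. A divisor $E$ is an
integral combination of prime divisors, and
$R(E)=\{f\mid\operatorname{div}f+E\geq0\}$. Define the effective divisor $D$ by
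$K=R(D)$. Then $R$ is \gor\ if and only if $D=0$, and $K^2$ is divisorial if and
only if $K^2=R(2D)$. For $E\geq0$, applying $\Hom_R(-,K)$ to $R(-E)\subset R$
gives
\begin{equation}
\label{eq:ext}
R(D+E)/K\cong\Ext^1_R(R/R(-E),K).
\end{equation}
We call $F$ \emph{linear} if $R/\pppp_F$ is a polynomial ring. We call $F$ and
$F'$ \emph{adjacent} if $\pppp_F+\pppp_{F'}$ has height two.

We use two standard properties of Krull domains \cite[\S\S1, 3]{fos}. If a Krull
domain is the intersection of a locally finite family of discrete valuation
rings, then each of its localizations at a height one prime belongs to the
family. If $S=\bigcap_{\pppp\in\Lambda}R_\pppp$ for a set $\Lambda$ of height one
primes of $R$, then the localizations of $S$ at height one primes are exactly
these $R_\pppp$. We also use that the canonical module of a positively graded
normal $k$-domain consists of the top differential forms which are regular in
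codimension one.

\begin{fact}[{\cite[Theorem 5.15]{hh}}]
\label{fac:hh}
Let $A$ be a standard graded $k$-domain and $\operatorname{char}k>0$. There is a
non-negatively graded domain $B$, integral over $A$, on which every homogeneous
system of parameters of $A$ is a regular sequence.
\end{fact}
The following consequence is probably known.

\begin{lemma}
\label{lem:a inv}
Let $A$ be a standard graded $k$-domain of dimension $n\geq1$. If
$[H^n_{A_+}(A)]_{1-n}=0$, then $A$ is a polynomial ring.
\end{lemma}
\begin{proof}
Let $x_1,\ldots,x_n$ be a linear system of parameters and $z\in[A]_1$. The class
of $z/x_1\cdots x_n$ vanishes, so
$(x_1\cdots x_n)^Nz\in(x_1^{N+1},\ldots,x_n^{N+1})$ for some $N$. In positive
characteristic, Fact \ref{fac:hh} gives $z\in(x_1,\ldots,x_n)B$. Since
$[B]_0=k$, we get $z\in\sum kx_i$. Thus $\dim_k[A]_1=n$.

In characteristic $0$, spread out $A$, the $x_i$ and the above relations, for
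$z$ in a basis of $[A]_1$, over a finitely generated $\ZZZ$-algebra. A general
geometric closed fiber is a domain with the same Hilbert function, and the $x_i$
remain parameters. The first case applies to it.
\end{proof}

\section{A criterion for a graded domain to be \agor}
\label{sec:cri}

In this section, we replace the equality $\mu(C)=e(C)$ by a condition on
products of elements of $K$.

\begin{thm}
\label{thm:cri}
$R$ is \agor\ if and only if $[K]_i[K]_j\subset K$ whenever $i+j\leq s-2$.
\end{thm}
\begin{proof}
We may assume that $C\neq0$. Take a linear system of parameters
$x_1,\ldots,x_{d-1}$ for $C$ and set $T=k[x_1,\ldots,x_{d-1}]$. Then $C$ is a
free $T$-module. The $T$-submodule $L_j$ generated by the elements of degree at
most $j$ is a direct summand. The equality $\mu(C)=e(C)$ means that
$\mmmm C=(x_1,\ldots,x_{d-1})C$, that is, $[R]_1[C]_j=[T]_1[C]_j$ for all $j$.
Therefore
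\begin{equation}
\label{eq:ulrich}
\mbox{$R$ is \agor}\iff\mbox{every $L_j$ is an $R$-submodule of $C$.}
\end{equation}

For a submodule $N$ of $C$, local duality gives a functorial isomorphism
$$
\Ext^1_R(N,K)\cong N^\vee:=\Hom_T(N,T(1-s)).
$$
Hence, for a graded module $M$ with $R\subset M\subset K$, we have an exact
sequence
$$
0\to K:M\to K\to(M/R)^\vee.
$$
For $M=K$ the last map is onto and $K:K=R$, so $C\cong C^\vee$. This is a perfect
$T$-bilinear pairing $\langle\ ,\ \rangle$ on $C$ which sends
$[C]_i\times[C]_j$ to $[T]_{i+j-s+1}$. By functoriality, for $v\in K$,
\begin{equation}
\label{eq:orth}
vM\subset K\iff\langle M/R,v\rangle=0.
\end{equation}
For degree reasons, $\langle L_j,L_{s-2-j}\rangle=0$. Since $C\cong C^\vee$, the
ranks of $L_j$ and $L_{s-2-j}$ add up to that of $C$. As $L_j$ is a direct
summand, it is the whole orthogonal complement of $L_{s-2-j}$.

Apply \eqref{eq:orth} with $M/R=RL_j$. It shows that the condition in the theorem
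holds if and only if $\langle RL_j,L_{s-2-j}\rangle=0$ for all $j$. This means
$RL_j=L_j$ for all $j$, and \eqref{eq:ulrich} completes the proof.
\end{proof}

\begin{remark}
\label{rem:small}
The condition is empty if $s\leq1$. If $s\geq2$, it makes $[K]_0$ a finite
dimensional $k$-domain, so $[K]_0=k$ and $h_s=1$. For $s=2,3$, the equality
$h_s=1$ is also sufficient. These facts were shown in \cite{hig} in
characteristic $0$.
\end{remark}

\begin{lemma}
\label{lem:linear}
Let $R$ be normal and $d\geq2$. Let $E$ be an effective divisor such that
$[R(D+E)/K]_{s-2}=0$. Then the components of $E$ are linear and pairwise
non-adjacent.
\end{lemma}
\begin{proof}
Let $0<E'\leq E$ and $A=R/R(-E')$. By \eqref{eq:ext} and local duality,
$[H^{d-1}_\mmmm(A)]_{2-d}=0$. If $E'$ is prime, then it is linear by Lemma
\ref{lem:a inv}. If $E'$ were the sum of two adjacent linear divisors, then
$A\cong k[X_1,\ldots,X_d]/(X_1X_2)$. This ring has $a$-invariant $2-d$, a
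contradiction.
\end{proof}

\begin{cor}
\label{cor:linear}
Let $R$ be normal and \agor, with $d\geq2$. If $K^2$ is divisorial, then the
components of $D$ are linear and pairwise non-adjacent.
\end{cor}
\begin{proof}
By Theorem \ref{thm:cri}, $R(2D)/K=K^2/K$ vanishes in degree $s-2$. Apply Lemma
\ref{lem:linear} with $E=D$.
\end{proof}

\section{Projections and linear divisors}
\label{sec:proj}

In this section and the next, we assume that $d\geq3$ and that $R$ is regular in
codimension two. In particular, $R$ is normal.

\begin{definition}
\label{def:proj}
Let $S$ be a finitely generated positively graded normal $k$-domain containing
$R$ as a graded subring. Let $\PPPP_1,\ldots,\PPPP_l$, $l\geq0$, be homogeneous
primes such that $\dim S/\PPPP_i=1$ and $S_{\PPPP_i}$ is regular. We say that
$R$ is the \emph{projection of $S$ from the smooth points} $\PPPP_i$ if the
following hold.
\begin{enumerate}
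\item[(P1)]
$[R]_n=[\PPPP_1^{(n)}\cap\cdots\cap\PPPP_l^{(n)}]_n$ for all $n$. (If $l=0$, this
means $R=S$.)
\item[(P2)]
$[R]_1$ generates $\PPPP_iS_{\PPPP_i}$ for each $i$.
\item[(P3)]
$S_\QQQQ=R_{\QQQQ\cap R}$ for each height one prime $\QQQQ$ of $S$.
\end{enumerate}
\end{definition}
If $S$ is standard graded, this is an inner projection of
$\operatorname{Proj}S$ which is birational and contracts no divisor. In general
it is a weighted version of it. We show that projections correspond to
collections of linear divisors of $R$.

\begin{lemma}
\label{lem:yf}
Let $F$ be a linear divisor and $A=R/\pppp_F$. Then $R(F)/R$ is a free
$A$-module of rank one. Let $y_F\in R(F)$ be a homogeneous element representing
a generator, and set $b_F=\deg y_F$.
\begin{enumerate}
\item
$\pppp_FR_\qqqq=y_F^{-1}R_\qqqq$ for each height two prime
$\qqqq\supset\pppp_F$.
\item
Let $E$ be a divisor with no component adjacent to $F$, and $m$ the coefficient
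of $F$ in $E$. Then the reflexive hull of the $A$-module $R(E)/R(E-F)$ is freely
generated by the class of $y_F^m$.
\item
If, in addition, $K_R=\eta R(E)$ with $\eta$ homogeneous, then
$(m+1)b_F=d-1-\deg\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a homogeneous $0\neq z\in\pppp_F$, the module $R(F)/R$ is a shift of
$\Hom_R(A,R/zR)$. It has rank one and satisfies $(S_2)$, so it is free over the
polynomial ring $A$. Since $R_\qqqq$ is regular, $\pppp_FR_\qqqq$ is principal,
and 1 follows. By 1, $y_F^m$ generates the torsion-free module $R(E)/R(E-F)$ at
each height one prime of $A$. This gives 2. For 3, apply 2 to $E+F$ and use
$\eta R(E+F)/K_R\cong\Ext^1_R(A,K_R)\cong A(1-d)$.
\end{proof}

\begin{prop}
\label{prop:dict}
Let $F_1,\ldots,F_l$ be pairwise non-adjacent linear divisors. Set $y_i=y_{F_i}$
and $b_i=b_{F_i}$, and assume that all $b_i\geq1$. Then
$$
S=R[y_1,\ldots,y_l]=\bigcup_{n}R\bigl(n(F_1+\cdots+F_l)\bigr)
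$$
is a \cm\ normal domain, and $R$ is the projection of $S$ from $l$ smooth
points $\PPPP_i$ with $S/\PPPP_i=k[y_i]$. Conversely, whenever $R$ is a
projection of a ring $S$ from smooth points, $S$ is of this form.
\end{prop}
\begin{proof}
Write $\pppp_i=\pppp_{F_i}$ and $v_i=v_{F_i}$. By Lemma \ref{lem:yf}, for
$n_1,\ldots,n_l\geq0$,
\begin{equation}
\label{eq:filt}
R\Bigl(\sum_in_iF_i\Bigr)\Big/R\ \mbox{ has a filtration with factors }\
(R/\pppp_i)\,y_i^n,\quad1\leq n\leq n_i.
\end{equation}
Hence the two descriptions of $S$ agree, and $R(\sum n_iF_i)=R+\sum R(n_iF_i)$.
Moreover, $S$ is the intersection of the $R_\pppp$ over the height one primes
$\pppp\neq\pppp_1,\ldots,\pppp_l$. So $S$ is normal and (P3) holds.

To see that $S$ is \cm, let $l\geq1$ and let $N$ be a common multiple of the
$b_i$. Set $y=\sum y_i^{N/b_i}$ and $P=\sum(N/b_i)F_i$. The polar divisor of $y$
is $P$, so $yS\cap R(P)=yR$. For $n\geq1$, we have
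$$
y_i^{n+N/b_i}-yy_i^n\in R(P)+R(nF_i),
$$
so $S=R(P)+yS$ by induction on the exponents. Thus $S/yS\cong R(P)/yR$. By
\eqref{eq:filt}, $R(P)$ has depth at least $d-1$, and hence so does $S/yS$.
Therefore $S$ is \cm.

Fix $i$. For homogeneous $f\neq0$, set $w(f)=\deg f+b_iv_i(f)$. This graded
valuation is positive on $\mmmm$ and on $y_j$ for $j\neq i$, and $w(y_i)=0$.
Hence its center $\PPPP$ on $S$ is generated by $\mmmm$ and these $y_j$, and
$S/\PPPP=k[y_i]$. Let $x_1,\ldots,x_{d-1}\in[R]_1$ lift the variables of
$R/\pppp_i$. For $j\neq i$, we can write
$y_iy_j=\alpha y_i+\beta y_j+\gamma$ with $\alpha,\beta,\gamma\in\mmmm$. Since
$y_i-\beta\notin\PPPP$, we get $y_j\in\mmmm S_\PPPP$. Further,
$y_i\pppp_i\subset\mmmm^2$ because $b_i\geq1$. By Nakayama's lemma,
$x_1,\ldots,x_{d-1}$ generate $\PPPP S_\PPPP$. So $S_\PPPP$ is regular and (P2)
holds.

A homogeneous $f\in S$ of order $n$ at $\PPPP$ is congruent modulo $\PPPP^{n+1}$,
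in the homogeneous localization, to $y_i^jg(x)$ with $g$ a non-zero form of
degree $n$. Since $g(x)\notin\pppp_i$, we get $w(f)=n$. Thus $w$ is the order
function at $\PPPP$. As $R=\{f\in S\mid v_i(f)\geq0\mbox{ for all }i\}$, (P1)
follows.

\medskip
Conversely, let $R$ be the projection of $S$ from $\PPPP_1,\ldots,\PPPP_l$. Fix
$i$ and choose a regular system of parameters $x_1,\ldots,x_{d-1}\in[R]_1$ of
$S_{\PPPP_i}$. The graded quotient field of $S/\PPPP_i$ is $k[z^{\pm1}]$ with
$\deg z>0$. So the initial form at $\PPPP_i$ of a homogeneous $0\neq f\in S$ is
$z^jg(x)$, where $g$ is a form over $k$ of degree $\deg f-j\deg z$. Setting
$v_i(f)=-j$, and taking the minimum over homogeneous components in general, we
get a discrete valuation. It takes negative values on $S$. By (P1),
$$
R=\{f\in S\mid v_i(f)\geq0\mbox{ for all }i\}.
$$
Initial forms identify the quotient of $R$ by the center of $v_i$ with
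$k[x_1,\ldots,x_{d-1}]$. Hence this center is a linear divisor $F_i$, and
$v_i=v_{F_i}$.

By the properties of Krull domains in Section \ref{sec:prel}, every other height
one prime of $R$ comes from a height one prime of $S$. Together with (P3), this
gives $S=\bigcup_nR(n\sum F_i)$. So $y_{F_i}\in S\setminus k$ and
$b_{F_i}\geq1$. Finally, if $f\in S$ is homogeneous and $v_i(f)=0$, then the
restriction of $f$ to $F_i$ is the polynomial $g(x)$. If $F_j$ were adjacent to
$F_i$, then by Lemma \ref{lem:yf} the element $y_{F_j}$ would have $v_i=0$, and
its restriction to $F_i$ would have a pole. So the $F_i$ are pairwise
non-adjacent.
\end{proof}

In the situation of the proposition, the description of canonical modules by
differential forms gives
\begin{equation}
\label{eq:ks}
K_S=\xi\bigcup_nR\bigl(D+n(F_1+\cdots+F_l)\bigr).
\end{equation}

\section{The structure of \agor\ domains}
\label{sec:str}

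We keep the assumptions of Section \ref{sec:proj}. The first theorem concerns
the case where $K^2$ is divisorial. Since rings with $s\leq1$ are always \agor,
it implies the first statement of the introduction.

\begin{thm}
\label{thm:main}
Let $s\geq2$. The following conditions are equivalent.
\begin{enumerate}
\item
$R$ is \agor\ and $K^2$ is divisorial.
\item
The components of $D$ are linear and pairwise non-adjacent.
\item
$R$ is a projection of a \gor\ normal domain from finitely many smooth points.
\end{enumerate}
If they hold, write $D=\sum_{i=1}^lm_iF_i$ and $b_i=b_{F_i}$. Then
$(m_i+1)b_i=s-1$, the type of $R$ is $1+\sum m_i$, and
$$
\sum_{n=0}^j(h_{s-n}-h_n)=\#\{i\mid b_i\mbox{ divides }j\}
\qquad\mbox{for }1\leq j\leq s-2.
$$
\end{thm}
\begin{proof}
The implication $1\Rightarrow2$ is Corollary \ref{cor:linear}.

Assume 2. Lemma \ref{lem:yf} with $\eta=\xi$ gives $(m_i+1)b_i=s-1$, so
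$b_i\geq1$. The ring $S$ of Proposition \ref{prop:dict} has $K_S=\xi S$ by
\eqref{eq:ks}. This proves 3. By \eqref{eq:filt}, $R(2D)$ is generated by $1$
and the $y_i^n$ with $n\leq2m_i$, all of which lie in $K^2$. Hence $K^2=R(2D)$.
Further, $K^2/K$ is generated by the $y_i^n$ with $n>m_i$, whose degrees are at
least $s-1$. So $R$ is \agor\ by Theorem \ref{thm:cri}, which proves 1. The two
numerical formulas follow from Fact \ref{fac:c} and
$$
[[C]]=\sum_{i=1}^l\frac{\lambda^{b_i}+\lambda^{2b_i}+\cdots+\lambda^{m_ib_i}}
{(1-\lambda)^{d-1}}.
$$

Assume 3. If $R=S$, then $D=0$. Otherwise, let $F_1,\ldots,F_l$ be the divisors
given by Proposition \ref{prop:dict}, and write $K_S=\eta S$ with $\eta$
homogeneous. By \eqref{eq:ks}, $K_R=\eta R(\sum m_iF_i)$ for some integers
$m_i$. By Lemma \ref{lem:yf}, $(m_i+1)b_i=d-1-\deg\eta$. If this number were not
positive, then all $m_i$ would be negative and $K_R\subset\eta\mmmm$. This would
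give $-a\geq\deg\eta+1\geq d$, contrary to $s\geq2$. Hence all $m_i\geq0$, and
$\eta\in K_R\subset\eta S$. So $[K_R]_{-a}=k\eta$ and $D=\sum m_iF_i$. This
proves 2.
\end{proof}

The second theorem needs no assumption on $K^2$.

\begin{thm}
\label{thm:deg one}
\begin{enumerate}
\item
Let $s\geq2$ and let $R$ be a projection of a standard graded domain $S$ from
$l$ distinct smooth points. Then the $h$-vector of $S$ is
$(h_0,h_1+l,h_2,\ldots,h_s)$, and $R$ is \agor\ if and only if $S$ is.
\item
Let $s\geq4$ and let $R$ be \agor. Then $R$ is the projection of the standard
graded normal domain $S=k[\,[K]_1\,]$ from $h_{s-1}-h_1$ smooth points. In
particular, $S$ is \agor\ and $h_1(S)=h_{s-1}(S)$.
\end{enumerate}
\end{thm}
\begin{proof}
We first prove 1. Use the notation of Proposition \ref{prop:dict}. Since $S$ is
standard graded, all $b_i=1$. The order function at $\PPPP_i$ is then
$\deg+v_i$, so distinct points give distinct divisors. By \eqref{eq:filt},
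$[[S]]=[[R]]+l\lambda/(1-\lambda)^d$. This gives the $h$-vector, and
$a(S)=a(R)$. Set $K'=\xi^{-1}K_S$. Then $K\subset K'$ by \eqref{eq:ks}, and
$[[K']]-[[K]]=l\lambda^{s-1}/(1-\lambda)^d$ by Fact \ref{fac:c}. So $K$ and $K'$
agree in degrees at most $s-2$. Hence the conditions of Theorem \ref{thm:cri}
for $R$ and for $S$ are the same.

Next we prove 2. We have $[K]_0=k$, and $l:=\dim_k[C]_1$ equals $h_{s-1}-h_1$.
We may assume that $l>0$. Let $T$ and $L_j$ be as in the proof of Theorem
\ref{thm:cri}, and let $M_j\subset K$ be the inverse image of $L_j$. By
\eqref{eq:ulrich}, $M_j$ is an $R$-module. Since $K/M_j$ is free over $T$, $M_j$
is maximal \cm, hence divisorial. Write $M_1=R+R[K]_1=R(E)$. A general
$y\in[K]_1$ has polar divisor $E$. As $s\geq4$, Theorem \ref{thm:cri} gives
$M_1^2\subset M_2$, so $R(2E)\subset M_2$.

The free $T$-modules $M_1/R$ and $M_2/M_1$ have bases in degree 1 and in degree
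2, respectively. So multiplication by $y$ from the first to the second is given
by a matrix over $k$, and its cokernel is free. The submodule
$R(2E)/(M_1+yM_1)$ of this cokernel vanishes at all height one primes of $R$.
Hence it is zero, that is,
$$
R(2E)=R(E)+yR(E).
$$
Let $\qqqq$ be a height two prime containing $R(-E)$, and write
$R(-E)_\qqqq=\pi R_\qqqq$. The last equality gives $1\in(\pi,y\pi)R_\qqqq$, so
$y\pi$ is a unit.

Set $A=R/R(-E)$. We have shown that the injection $A(-1)\to M_1/R$ given by
$1\mapsto y$ is bijective at all primes of height at most two. So it induces an
isomorphism on $\Ext^1_R(-,K)$. By \eqref{eq:ext},
$$
R(D+E)/K\cong(M_1/R)^\vee(-1),
$$
and this module is generated in degree $s-1$. By Lemma \ref{lem:linear}, the
components of $E$ are linear and pairwise non-adjacent.

Let $F$ be a component of $E$, with coefficient $m$. The element $y$ generates
$R(E)/R(E-F)$ at all height one primes of $R/\pppp_F$. Comparing degrees in
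Lemma \ref{lem:yf}, we get $1=mb_F$. Thus $E$ is reduced and $b_F=1$. The number
of components of $E$ is $e(M_1/R)=l$. Proposition \ref{prop:dict} and 1 now give
the result.
\end{proof}

\begin{cor}
\begin{enumerate}
\item
If $s=4$, then $R$ is \agor\ if and only if it is a projection of a standard
graded \gor\ normal domain from smooth points.
\item
If $s=5$, then $R$ is \agor\ if and only if it is a projection, from smooth
points, of a standard graded normal domain with $h_5=1$ and $h_1=h_4$.
\end{enumerate}
\end{cor}
\begin{proof}
Consider a \cm\ standard graded domain with $h_s=1$ and $h_1=h_{s-1}$. By Fact
\ref{fac:c}, it agrees with its $K$ in degrees 0 and 1. If $s=4$, then $C=0$ by
the same fact. If $s=5$, the condition of Theorem \ref{thm:cri} holds, because
$i+j\leq3$ forces $\min\{i,j\}\leq1$. Now apply Theorem \ref{thm:deg one}.
\end{proof}

\begin{remark}
\label{rem:ex}
\begin{enumerate}
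\item
In the notation of \cite[Theorem 4.1]{miy1}, delete the covering relation
between $z'_1$ and $z_m$, and also the one between $z_1$ and $z'_m$ if it is
present. The resulting poset is pure, and its lattice has one or two more
elements. Its Hibi ring is the \gor\ ring $S$, and all $b_i=1$.
\item
Every value of $b_i$ occurs. Let $f_1,\ldots,f_g$ be general forms of degree
$b+1\geq2$ in $X_1,\ldots,X_n$, with $3\leq g\leq n-2$. Let
$R=k[X,U_1,\ldots,U_g]/(f_iU_j-f_jU_i)$. It is a projection of the complete
intersection $k[X,U,y]/(yU_i-f_i)$, where $\deg y=b$. Here $s=(g-1)b+1$ and the
type is $g-1$.
\item
Take a complex surface of general type with $p_g=1$ and $q=0$, embedded by a high
multiple of an ample divisor. Its coordinate ring is \cm\ with $s=3$ and $h_3=1$,
so it is \agor. But $D\neq0$ and there is no linear divisor. So the assumption
on $K^2$ cannot be removed from the first statement of the introduction. We do
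not classify the \agor\ domains with $s\geq6$ and $h_1=h_{s-1}$ whose $K^2$ is
not divisorial.
\end{enumerate}
\end{remark}

\section{Almost \gor\ property of ladder determinantal rings defined by $t$-minors}
\label{sec:ladder}

Give $\ZZZ^2$ the componentwise order. A ladder is a finite convex subset $Y$ of
$\ZZZ^2$, where convex means that $p\leq z\leq p'$ and $p,p'\in Y$ imply
$z\in Y$. After deleting empty rows and columns, these are the ladders of
\cite{con}. Let $t\geq2$, let $I_t(Y)$ be the ideal of $k[X_p\mid p\in Y]$
generated by the $t$-minors lying in $Y$, and let $R_t(Y)$ be the quotient ring.

\begin{fact}[\cite{nar}, \cite{ht}, \cite{con}]
$R_t(Y)$ is a \cm\ normal domain. The $t$-minors in $Y$ form a Gr\"obner basis of
$I_t(Y)$ for a term order which selects their main diagonals.
\end{fact}

\begin{thm}
\label{thm:ladder}
Let $R=R_t(Y)$. Then $K^2$ is divisorial. If $t\geq3$, then $R$ is \agor\ if and
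only if it is \gor.
\end{thm}
The \gor\ ladders are described in \cite{con}. We prepare three lemmas. The first
also shows, with \cite[Theorem 2.9]{miy2}, that $K^2$ is divisorial whenever $R$
is normal and has a Hibi ring as an initial degeneration.

\begin{lemma}
\label{lem:deform}
Let $R=k[X]/I$ be normal and let $\omega$ be a positive integral weight vector.
Suppose that $R'=k[X]/\operatorname{in}_\omega(I)$ is reduced, \cm\ and \gor\ in
codimension one. If $K_{R'}\otimes K_{R'}\to(K_{R'}\otimes K_{R'})^{**}$ is onto,
then $K^2$ is divisorial.
\end{lemma}
\begin{proof}
Homogenize $I$ with respect to $\omega$ by a variable $u$. This gives a
positively graded \cm\ domain $\mathcal R$ with $\mathcal R/u\mathcal R=R'$ and
$\mathcal R[u^{-1}]\cong R[u^{\pm1}]$. Let $\mathcal K$ be its canonical module
and $\mathcal L=(\mathcal K\otimes\mathcal K)^{**}$. Since $\mathcal L$ is
reflexive, $\mathcal L/u\mathcal L$ is torsion-free over $R'$. The map
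$K_{R'}\otimes K_{R'}\to\mathcal L/u\mathcal L$ is bijective in codimension one,
since $\mathcal K$ is invertible there. So $\mathcal L/u\mathcal L$ embeds in
$(K_{R'}\otimes K_{R'})^{**}$, and this map is onto. By Nakayama's lemma,
$\mathcal K\otimes\mathcal K\to\mathcal L$ is onto. Now invert $u$.
\end{proof}

Next we describe the simplicial complex $\Delta$ of the initial ideal of
$I_t(Y)$. The description is the familiar one by excited diagrams or subword
complexes \cite{in,knm}; we include the proofs. Set $r=t-1$, $\one=(1,1)$ and
$$
H=\{x\in Y\mid x+r\one\in Y\}.
$$
This is a convex set, and we may assume that it is not empty. A diagonal of $Y$
is a non-empty set $Y\cap(p+\ZZZ\one)$. A \emph{strict chain} is a sequence which
increases strictly in both coordinates. The faces of $\Delta$ are the subsets of
$Y$ containing no strict chain of $t$ points. Let $\mathcal N$ be the set of
order-preserving maps $\nu\colon H\to\{0,\ldots,r\}$. For $\nu\in\mathcal N$, set
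$$
Z_\nu=\{x+\nu(x)\one\mid x\in H\},\qquad\Phi_\nu=Y\setminus Z_\nu.
$$
The map $x\mapsto x+\nu(x)\one$ is strictly increasing on each diagonal. So
$\#Z_\nu=\#H$, and $Z_\nu$ determines $\nu$.

The $\Phi_\nu$ are the facets of $\Delta$. Indeed, if $p_0,\ldots,p_r$ is a
strict chain, then the points $p_i-i\one$ lie in $H$ and increase weakly. The
weakly increasing map $i\mapsto\nu(p_i-i\one)$ has a fixed point $i$, and then
$p_i\in Z_\nu$. So $\Phi_\nu$ is a face. Conversely, let $\sigma$ be a face, and
let $c(p)$ be the largest size of a strict chain in
$\{z\in\sigma\mid z\leq p\}$. Then $\nu(x)=\min\{i\geq0\mid c(x+i\one)\leq i\}$
defines an element of $\mathcal N$. For $i=\nu(x)$ we have
$c(x+(i-1)\one)\geq i$, so $x+i\one\notin\sigma$. Thus $\sigma\subset\Phi_\nu$.
In particular, $I_t(Y)$ has height $\#H$.

We call $v=x+i\one$ an \emph{upper} (resp.\ \emph{lower}) \emph{move of $\nu$ at}
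$x$ if $i>\nu(x)$ (resp.\ $i<\nu(x)$) and changing the value at $x$ to $i$ gives
an element of $\mathcal N$. Let $U(\nu)$ and $L(\nu)$ be the sets of upper and
lower moves. If $x$ and $x+\one$ lie in $H$, then so does $x+(0,1)$, and its
value lies between theirs. Hence, once $\nu$ is fixed off a diagonal, the points
$x+\nu(x)\one$ for distinct $x$ on that diagonal range over disjoint intervals.
It follows that $\Phi_\nu\setminus\{v\}$ lies in exactly two facets if $v$ is a
move of $\nu$, and in only one otherwise.

Any linear extension of the pointwise order on $\mathcal N$ is a shelling of
$\Delta$. Indeed, if $\nu'$ precedes $\nu$, take a minimal $x$ with
$\nu'(x)<\nu(x)$. Then $x+\nu'(x)\one$ is a lower move of $\nu$ which is not in
$\Phi_{\nu'}$. The reverse order is a shelling for the same reason. Further,
$\Delta$ is a cone over the last point of the top row of $Y$. So $\Delta$ is a
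ball \cite{dk}. By \cite[Theorem 5.7.2]{bh}, the canonical module of $k[\Delta]$
is the ideal $J$ generated by the monomials of the interior faces.

In the link of $\Phi_\nu\setminus L(\nu)$, the induced shelling attaches the
facet $L(\nu)$ along its whole boundary. So this link is not acyclic. Using both
shellings, we see that
\begin{equation}
\label{eq:interior}
\Phi_\nu\setminus L(\nu)\ \mbox{ and }\ \Phi_\nu\setminus U(\nu)\
\mbox{ are interior faces.}
\end{equation}

\begin{lemma}
\label{lem:j2}
$J^2$ is a reflexive ideal of $k[\Delta]$.
\end{lemma}
\begin{proof}
The reflexive hull of $J^2$ is a monomial ideal. Let $w\neq0$ be a monomial in
it. Let $Q$ and $A$ be the sets of points of $Y$ at which the exponent of $w$ is
$0$ and $1$, respectively. If $v\in\Phi_\nu$ is not a move of $\nu$, then the
localization of $k[\Delta]$ at the prime of $\Phi_\nu\setminus\{v\}$ is a
discrete valuation ring, in which $J$ and the maximal ideal are generated by
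$X_v$. Therefore:
\begin{equation}
\label{eq:star}
\mbox{if $Z_\nu\subset Q$, then each $v\in(Q\cup A)\setminus Z_\nu$ is a move of $\nu$.}
\end{equation}

Take $\nu^-$ minimal with $Z_{\nu^-}\subset Q$. By \eqref{eq:star} and
minimality, $Q\setminus Z_{\nu^-}\subset U(\nu^-)$. Let $\nu^+(x)$ be the largest
$i$ such that $x+i\one\in Q$ and either $i=\nu^-(x)$ or this point is an upper
move of $\nu^-$ at $x$. Then $\nu^+(x)\leq\nu^-(x')$ for $x<x'$. So every map
between $\nu^-$ and $\nu^+$ lies in $\mathcal N$. In particular,
$Q\setminus Z_{\nu^+}\subset L(\nu^+)$.

We claim that $A\subset U(\nu^-)\cup L(\nu^+)$. Suppose that $v\in A$ is in
neither set. By \eqref{eq:star}, $v=x+i\one$ is a lower move of $\nu^-$ at some
$x$. Thus $i<\nu^-(x)$, and $\nu^-(z)\leq i$ for all $z<x$ in $H$. Since
$v\notin L(\nu^+)$, one of the points $x-(0,1)$ and $x-(1,0)$, say $z$, lies in
$H$ and has $\nu^+(z)>i$. Call the other one $z'$. Let $\nu$ be obtained from
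$\nu^-$ by changing the value at $z$ to $\nu^+(z)$. Then $Z_\nu\subset Q$, so $v$
is a move of $\nu$ at some $x'$ on the diagonal of $x$. We cannot have $x'=x$,
since $\nu(z)>i$. We cannot have $x'>x$, since $x+\nu(x)\one>v$. If $x'<x$, then
$x'<z'<x$, so $z'\in H$, and the new value at $x'$ is at least $i+1>\nu(z')$.
This is also impossible, and the claim follows.

By \eqref{eq:interior}, $\Phi_{\nu^-}\setminus U(\nu^-)$ and
$\Phi_{\nu^+}\setminus L(\nu^+)$ are interior faces. Both avoid $Q$, and no point
of $A$ lies in both. So the product of their monomials divides $w$, and
$w\in J^2$.
\end{proof}

\begin{lemma}
\label{lem:no linear}
Let $t\geq3$ and $H\neq\emptyset$. If $Z\subset Y$ and
$I_t(Y)\subset(X_z\mid z\in Z)$, then $\#Z\geq\#H+2$.
\end{lemma}
\begin{proof}
Take a counterexample with $\#Y$ minimal, and set $W=Y\setminus Z$. No rectangle
in $Y$ contains $t$ points of $W$ in distinct rows and columns. By K\"onig's
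theorem, the points of $W$ in such a rectangle are covered by $r$ lines, a line
being a row or a column. In particular, for each diagonal $\delta$, the
\emph{defect} $\min\{\#\delta,r\}-\#(W\cap\delta)$ is non-negative. The defects
add up to $\#Z-\#H\leq1$.

Let the top row have index $1$ and $q$ points, and let the last column have index
$n$ and $p$ points. Then $B=[1,p]\times[n-q+1,n]$ is contained in $Y$. If $q<t$,
deleting the top row does not change $H$, contrary to minimality. So $q\geq t$,
and likewise $p\geq t$.

Suppose that the top row has at most $r$ points of $W$. Deleting it lowers $\#H$
by $q-r$ and $\#Z$ by at least $q-r$. By minimality, nothing remains of $H$. So
$p=t$ and $\#H=q-r$. Then $\#Z\geq tq-rq=\#H+r$, a contradiction since $r\geq2$.
Hence the top row, and likewise the last column, has more than $r$ points of
$W$. These two lines must be among the $r$ lines covering $W\cap B$. Let $B'$ be
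$B$ with these two lines removed. Each diagonal has at most $r-2$ points in
$W\cap B'$.

Reflecting in an antidiagonal if necessary, assume that $p\leq q$. Let
$\delta_1$ be the diagonal ending at $(p,n-1)$. If $p=q$, then $\delta_1$ lies in
$B'$ and has $p-1\geq r$ points, so its defect is at least 2. Hence $p<q$. Now
$\delta_1$ starts at $(1,n-p)$ and its other points lie in $B'$, so its defect is
positive. The next diagonal therefore has defect $0$. It consists of the points
$(2,n-p),\ldots,(p,n-2)$ of $B'$ and possibly $(1,n-p-1)$ and $(p+1,n-1)$. So the
last two points both belong to $Y$. It follows that $\delta_1$ meets neither the
first column nor the bottom row of $Y$.

We have shown that the unique diagonal with positive defect meets the top row or
the last column, and meets neither the bottom row nor the first column. The same
argument for the ladder rotated by $180^\circ$ gives the opposite conclusion.
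This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ladder}]
Since $\Delta$ is a ball, $k[\Delta]$ is \cm\ and \gor\ in codimension one. By
Lemmas \ref{lem:j2} and \ref{lem:deform}, $K^2$ is divisorial.

Let $t\geq3$ and suppose that $R$ is \agor\ and not \gor. Give $R$ its
multigrading by rows and columns, and choose $\xi$ multihomogeneous. Then
$D\neq0$, and the prime of a component $F$ of $D$ is multigraded. By Corollary
\ref{cor:linear}, $F$ is linear. The variables have distinct multidegrees, so the
inverse image of $\pppp_F$ in $k[X_p\mid p\in Y]$ is generated by variables.
Their number is $\#H+1$, and this contradicts Lemma \ref{lem:no linear}. The
converse is clear.
\end{proof}

\begin{remark}
The Hilbert series and the type of $R_t(Y)$ are unchanged by field extension, and
$R_t(Y)$ is a domain over every field. So Theorem \ref{thm:ladder} holds over an
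arbitrary field. Together with the case $t=2$ in \cite{miy1}, it determines the
\agor\ rings $R_t(Y)$ for every $t$.
\end{remark}

\end{document}
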